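\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{A dichotomy for outer actions of discrete groupoids on injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
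\maketitle

\begin{abstract}
We consider outer actions of an arbitrary discrete measured groupoid on
injective factors not of type I. Such an action is determined by its 3-cocycle
and its usual invariant if and only if the quotient of the groupoid by the
centrally trivial part is amenable. Otherwise a continuum of mutually non outer
conjugate actions share these data, and they cannot be classified by countable
structures. We also realize every 3-cocycle of every such groupoid on the
injective factor of type II$_1$.
\end{abstract}

\section{Introduction}

The classification of actions on injective factors began with Connes' work on
automorphisms \cite{Co1}. Jones \cite{J2} and Ocneanu \cite{Oc} extended it to
finite and to discrete amenable groups. The type III case was completed in
\cite{KST} for actions, and in \cite{KT} for $G$-kernels, also called outer
actions. Groupoids appear as soon as the algebra has a center \cite{ST}.
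Masuda \cite{M} unified these results: a free outer action of an ergodic amenable
discrete groupoid $\cG$ on injective factors is determined by its 3-cocycle and
by an invariant $\Inv(\alpha)=(\cN_\alpha,\md(\alpha),\chi(\alpha))$. Other
results on amenable groupoids are found in \cite{PSV}, \cite{Ch}, \cite{SW}. The
recent papers \cite{HM}, \cite{Ni} treat flows and amenable groups with a compact
open subgroup.

Without amenability, the closest results concern groups acting on finite
algebras. Jones \cite{J3} showed that a nonamenable group has two non outer
conjugate free actions on the injective II$_1$ factor $R$, and Popa \cite{Po1}
found a continuum for $w$-rigid groups. Brothier and Vaes \cite{BV} encoded the
isomorphism of torsion free amenable groups in the actions of any nonamenable
group on $R$. For certain free products of cyclic groups they also encoded the
conjugacy of ergodic transformations. Gardella and Lupini \cite{GL} obtained
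uncountably many actions on each tracial McDuff algebra, for a class of groups
that includes those containing $\mathbb{F}_2$.

In this paper we drop all hypotheses on the groupoid and find the exact range of
Masuda's theorem. The invariant determines $\alpha$ if and only if
$\cG/\cN_\alpha$ is amenable. When it is not, uniqueness fails for \emph{every}
3-cocycle and \emph{every} value of the invariant that occurs, in all types other
than I, and the resulting equivalence relation is neither Borel nor classifiable
by countable structures. This half holds for all McDuff factors. To our knowledge
it is new for groupoids, for groups acting on type III factors, and, as regards
countable structures, for general nonamenable groups acting on $R$.

The positive half is an algebraic reduction to Masuda's theorem. For the negative
half we tensor the given action with Bernoulli type models, which are variants of
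those in \cite{BV}. Our argument differs from \cite{BV} in two ways.

First, we never examine the given action. We prove that any action has, in a
suitable sense, only countably many of the models as tensor factors. This is why
the 3-cocycle and the flow of weights cause no difficulty. Separability arguments
of this kind go back to Connes \cite{Co2}; see \cite{IM} for tensor factors of
full factors.

Second, we use no malleable deformation. Popa's spectral gap principle
\cite{Po3} is applied in a weak form that needs no invariant measure. The rest is
a perturbation theorem in a single II$_1$ factor.

In \S\ref{sec:pre} we fix definitions and state the main theorems. The positive
half is proved in \S\ref{sec:class}. The perturbation theorem is in
\S\ref{sec:cross}, and the countability theorem in \S\ref{sec:gap}. In
\S\ref{sec:model} we prove the negative half and construct free actions with a
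prescribed 3-cocycle.

\section{Preliminaries on outer actions of groupoids}\label{sec:pre}

We refer to \cite{Tak} for von Neumann algebras, to \cite{AR} for groupoids and to
\cite{VW} for measurable fields. All algebras have separable predual. A factor $M$
is McDuff if $M\cong M\otimes R$; injective factors not of type I are McDuff. We
write $\tM$ for the core of $M$, $\theta$ for its flow and $C$ for its center. An
isomorphism $\psi$ has a canonical extension $\tilde\psi$ to the cores, which
commutes with the flows and preserves the canonical traces. Its restriction to $C$
is $\md(\psi)$.

Let $\cG$ be a discrete measured groupoid over a standard probability space
$(X,\nu)$, with source $s$ and range $r$. Put $\cG^x=r^{-1}(x)$. All families are
measurable and null sets are discarded. Implementing unitaries, and isomorphisms
between pointwise isomorphic families, are chosen measurably by the Jankov--von
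Neumann theorem. Amenability of $\cG$ is equivalent to Reiter's condition: there
are probability vectors $f_n^x\in\ell^1(\cG^x)$ with
\[
 \|g\cdot f_n^{s(g)}-f_n^{r(g)}\|_1\to0\quad\mbox{for a.e. }g .
\]
It is also equivalent to the amenability of the orbit relation and of almost all
isotropy groups \cite[\S3.2, \S5.3]{AR}. If $\cN$ is a Borel normal subgroupoid of
the isotropy, then $\cG/\cN$ is a discrete measured groupoid over $X$. The quotient
map has a Borel section $p\mapsto\tilde p$ fixing the units, because $\cG$ is a
countable union of Borel bisections.

\begin{df}
$(1)$ An outer action $(\alpha,w_\alpha,c)$ of $\cG$ on factors
$\{M(x)\}_{x\in X}$ consists of isomorphisms $\alpha_g:M(s(g))\to M(r(g))$,
unitaries $w_\alpha(g,h)\in M(r(g))$ and scalars $c(g,h,k)\in\mathbb{T}$, all
trivial when an argument is a unit, such that
\begin{align*}
 \alpha_g\alpha_h&=\Ad w_\alpha(g,h)\circ\alpha_{gh},\\
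 \alpha_g(w_\alpha(h,k))w_\alpha(g,hk)&=c(g,h,k)w_\alpha(g,h)w_\alpha(gh,k).
\end{align*}
It is free if $\alpha_g$ is outer for every non-unit $g$ with $s(g)=r(g)$.

$(2)$ Outer actions $\alpha,\beta$ with the same $c$ are outer conjugate if there
are automorphisms $\psi_x$ and unitaries $u(g)$ with
$\Ad u(g)\circ\alpha_g=\psi_{r(g)}\beta_g\psi_{s(g)}^{-1}$. They are cocycle
conjugate if moreover
\[
 u(g)\alpha_g(u(h))w_\alpha(g,h)u(gh)^*=\psi_{r(g)}(w_\beta(g,h)),
\]
and strongly cocycle conjugate if also $\psi_x\in\overline{\Int}(M(x))$.
\end{df}

We recall the invariant from \cite{M}. The centrally trivial part $\cN_\alpha$ is
the set of isotropy elements $n$ for which $\tilde\alpha_n$ is inner. Choose
unitaries with $\tilde\alpha_n=\Ad\tu_\alpha(n)$, equal to $1$ on units, and put
$V_\alpha(n,g)=w_\alpha(g,g^{-1}ng)w_\alpha(n,g)^*$. The characteristic cocycle
consists of the central unitaries defined by
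\begin{equation}\label{eq:char}
\begin{aligned}
 \tilde\alpha_g(\tu_\alpha(g^{-1}ng))&=\lambda_\alpha(n,g)V_\alpha(n,g)\tu_\alpha(n),\\
 \tu_\alpha(m)\tu_\alpha(n)&=\mu_\alpha(m,n)w_\alpha(m,n)\tu_\alpha(mn),\\
 \theta_t(\tu_\alpha(n))&=d_\alpha(n,t)\tu_\alpha(n).
\end{aligned}
\end{equation}
Its class modulo changes of $\tu_\alpha$ is $\chi(\alpha)$, and
$\Inv(\alpha)=(\cN_\alpha,\md(\alpha),\chi(\alpha))$. We use the following result.

\begin{thm}[{\cite[Theorem 2.2]{M}}]\label{thm:M}
Suppose that $\cG$ is ergodic and amenable and that the $M(x)$ are injective. Two
free outer actions with the same 3-cocycle are strongly cocycle conjugate if and
only if they have the same invariant.
\end{thm}

Our main theorem does not assume ergodicity, amenability or freeness.

\begin{thm}\label{thm:main}
Let $(\alpha,w_\alpha,c)$ be an outer action of a discrete measured groupoid $\cG$
on injective factors $\{M(x)\}$, none of type I. The following are equivalent.

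$(1)$ $\cG/\cN_\alpha$ is amenable.

$(2)$ Every outer action $(\beta,w_\beta,c)$ on $\{M(x)\}$ with
$\Inv(\beta)=\Inv(\alpha)$ is strongly cocycle conjugate to $\alpha$.

$(3)$ These outer actions $\beta$ form fewer than $2^{\aleph_0}$ outer conjugacy
classes.
\end{thm}

Type I has to be excluded, since (3) always holds for $M(x)=\mathbb{C}$. The next
theorem measures the failure of (2). Let $\mathrm{TFA}$ be the Polish space of
torsion free abelian groups with underlying set $\mathbb{N}$, and let
$\ell^2\subset c_0$ be the real sequence spaces.

\begin{thm}\label{thm:wild}
Let $(\alpha,w_\alpha,c)$ be an outer action on McDuff factors $\{M(x)\}$ such that
$\cG/\cN_\alpha$ is not amenable. There are explicit outer actions
$\alpha^\Lambda$ $(\Lambda\in\mathrm{TFA})$ and $\alpha^t$ $(t\in c_0)$ on
$\{M(x)\}$, all with 3-cocycle $c$ and invariant $\Inv(\alpha)$, with the following
properties. Here $\sim$ is any one of outer, cocycle and strong cocycle conjugacy.

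$(1)$ Each $\sim$-class contains $\alpha^\Lambda$ for only countably many
isomorphism types of $\Lambda$. The set
$\{(\Lambda,\Lambda')\mid\alpha^\Lambda\sim\alpha^{\Lambda'}\}$ is not Borel.

$(2)$ Each $\sim$-class contains $\alpha^t$ for only countably many cosets
$t+\ell^2$. There is no Baire measurable map $f$ from $c_0$ to a space of countable
structures such that $\alpha^t\sim\alpha^{t'}\Leftrightarrow f(t)\cong f(t')$.
\end{thm}

In Theorem \ref{thm:main}, $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$
follows from Theorem \ref{thm:wild}(2) because $c_0/\ell^2$ has cardinality
$2^{\aleph_0}$. We prove $(1)\Rightarrow(2)$ in \S\ref{sec:class}, and Theorem
\ref{thm:wild} in \S\ref{sec:model}.

\section{Classification}\label{sec:class}

\begin{lem}\label{lem:nonerg}
For any amenable $\cG$, two free outer actions on injective factors with the same
3-cocycle and the same invariant are strongly cocycle conjugate.
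\end{lem}
\pf Let $\nu=\int_Z\nu_z\,dz$ be the ergodic decomposition. Reiter's condition and
the equality of invariants pass to almost every $\nu_z$. So Theorem \ref{thm:M}
gives a strong cocycle conjugacy $(\psi,u)$ relative to almost every $\nu_z$.

The fields of Polish groups $\overline{\Int}(M(x))$ and $\cU(M(r(g)))$ have dense
sequences of Borel sections \cite{VW}. Patch finitely many of these at a time along
sets from countable generating algebras of $X$ and $\cG$. This gives a countable set
$\mathcal{S}$ of pairs of sections such that, for each $z$, every measurable pair is
a $\nu_z$-a.e.\ limit of a sequence in $\mathcal{S}$. The set of
$(z,(\psi_n,u_n)_n)\in Z\times\mathcal{S}^{\mathbb{N}}$ for which the sequence
converges $\nu_z$-a.e.\ to a cocycle conjugacy is Borel. By the Jankov--von Neumann
theorem we can select such a sequence measurably in $z$. Its pointwise limit is the
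required conjugacy. \qed

We shall pass to a quotient of $\cG$, and we need to know that equality of
invariants survives. It is convenient to encode this equality in an abstract
groupoid. Let $\alpha,\beta$ be outer actions on $\{M(x)\}$ with the same module.
Put
\[
 U(x)=\bigl(\cU(\tM(x))\times\cU(\tM(x))\bigr)\big/\{(z,z)\mid z\in\cU(C(x))\},
\]
and write $[u,v]$ for the class of $(u,v)$. Set
\[
 \gamma_g[u,v]=[\tilde\alpha_g(u),\tilde\beta_g(v)],\qquad
 W(g,h)=[w_\alpha(g,h),w_\beta(g,h)].
\]
Let $\cE(\alpha,\beta)$ be the set of symbols $Ae_g$, $A\in U(r(g))$, with product
\[
 (Ae_g)(A'e_h)=A\gamma_g(A')W(g,h)e_{gh}.
\]
This product is associative exactly when the 3-cocycles of $\alpha$ and $\beta$
agree. In that case $\cE(\alpha,\beta)$ is an extension of $\cG$ by $U$, and
$\theta$ acts on it fixing each $e_g$.

\begin{lem}\label{lem:pair}
Suppose also that the 3-cocycles agree and that $\cN_\alpha=\cN_\beta$. Put
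$T(n)=[\tu_\alpha(n),\tu_\beta(n)]$ and $z_n=T(n)^{-1}e_n$. Then $z_n$ commutes with
$U(r(n))$. The characteristic cocycles of $\tu_\alpha$ and $\tu_\beta$ coincide if
and only if
\begin{equation}\label{eq:z}
 e_gz_{g^{-1}ng}e_g^{-1}=z_n,\qquad z_mz_n=z_{mn},\qquad\theta_t(z_n)=z_n .
\end{equation}
\end{lem}
\pf The first claim holds because $\gamma_n=\Ad T(n)$. We have
\[
 e_ge_{g^{-1}ng}e_g^{-1}=[V_\alpha(n,g),V_\beta(n,g)]e_n,\qquad
 z_mz_n=(T(m)T(n))^{-1}W(m,n)e_{mn}.
\]
By \eqref{eq:char}, the left sides of \eqref{eq:z} therefore equal the right sides
multiplied by the inverses of $[\lambda_\alpha,\lambda_\beta]$,
$[\mu_\alpha,\mu_\beta]$ and $[d_\alpha,d_\beta]$, respectively. \qed

\noindent\textbf{Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)$.}
Choose $\tu_\alpha,\tu_\beta$ with a common characteristic cocycle
$(\lambda,\mu,d)$, and write $\cN=\cN_\alpha$. Since $\tM^\theta=M$, the
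automorphism $\alpha_n$ is inner if and only if $d(n,\cdot)$ is a coboundary. Hence
$\alpha$ and $\beta$ have the same inner part $\cN_0\subset\cN$. After multiplying
$\tu_\alpha(n)$ and $\tu_\beta(n)$ by a common central unitary, we may assume that
both lie in $M(r(n))$ for $n\in\cN_0$.

By \eqref{eq:char}, $n\mapsto[d(n,\cdot)]$ is a homomorphism into the first
cohomology group of the flow. Its kernel is $\cN_0$, so the groups
$\cN_x/\cN_{0,x}$ are abelian. Thus $\cG_0=\cG/\cN_0$ has amenable isotropy groups
and the same orbit relation as $\cG/\cN$. Hence $\cG_0$ is amenable.

Let $\pi:\cG\to\cG_0$ be the quotient map. For $g=n\tilde p$ with $n\in\cN_0$, put
$a_\alpha(g)=w_\alpha(n,\tilde p)^*\tu_\alpha(n)\in M(r(g))$. Define
\[
 \bar\alpha_p=\alpha_{\tilde p},\qquad
 \bar w_\alpha(p,q)=w_\alpha(\tilde p,\tilde q)a_\alpha(\tilde p\tilde q).
\]
Then $\alpha_g=\Ad a_\alpha(g)\circ\bar\alpha_{\pi(g)}$, and
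$(\bar\alpha,\bar w_\alpha)$ is a free outer action of $\cG_0$. Since the $M(x)$ are
factors, there are scalars $\kappa_\alpha(g,h)$ such that, with $p=\pi(g)$ and
$q=\pi(h)$,
\begin{equation}\label{eq:kappa}
 w_\alpha(g,h)=\kappa_\alpha(g,h)\,a_\alpha(g)\bar\alpha_p(a_\alpha(h))
 \bar w_\alpha(p,q)a_\alpha(gh)^* .
\end{equation}
Make the same definitions for $\beta$.

By \eqref{eq:z}, $\{z_n\mid n\in\cN_0\}$ is a normal subgroupoid of
$\cE(\alpha,\beta)$. It is fixed by $\theta$ and meets $U$ trivially. Let $\bar\cE$
be the quotient, and let $f_p$ be the image of $e_{\tilde p}$. In $\bar\cE$ we have
$e_n=T(n)$ for $n\in\cN_0$, so
\[
 e_g=[a_\alpha(g),a_\beta(g)]f_{\pi(g)},\qquad
 f_pf_q=[\bar w_\alpha(p,q),\bar w_\beta(p,q)]f_{pq}.
\]
Thus $\bar\cE=\cE(\bar\alpha,\bar\beta)$, and associativity shows that $\bar\alpha$
and $\bar\beta$ have the same 3-cocycle. Computing $e_ge_h$ in $\bar\cE$ gives
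$[\kappa_\alpha,\kappa_\beta]=1$, that is, $\kappa_\alpha=\kappa_\beta$.

Both $\bar\alpha$ and $\bar\beta$ have centrally trivial part $\cN/\cN_0$,
implemented by $\tu_\alpha(\tilde p)$ and $\tu_\beta(\tilde p)$. The corresponding
elements of Lemma \ref{lem:pair} are the images of the $z_n$, so they satisfy
\eqref{eq:z}. Hence $\Inv(\bar\alpha)=\Inv(\bar\beta)$.

Lemma \ref{lem:nonerg} now gives a strong cocycle conjugacy $(\psi,\bar u)$ between
$\bar\alpha$ and $\bar\beta$. Put
$u(g)=\psi(a_\beta(g))\bar u(\pi(g))a_\alpha(g)^*$, omitting the subscripts of
$\psi$. Then $\Ad u(g)\circ\alpha_g=\psi\beta_g\psi^{-1}$. By \eqref{eq:kappa},
\begin{align*}
 &u(g)\alpha_g(u(h))w_\alpha(g,h)u(gh)^*\\
 &=\kappa_\alpha(g,h)\psi(a_\beta(g))\bar u(p)
  \bar\alpha_p\bigl(\psi(a_\beta(h))\bar u(q)\bigr)
  \bar w_\alpha(p,q)\bar u(pq)^*\psi(a_\beta(gh))^*\\
 &=\kappa_\beta(g,h)\psi\bigl(a_\beta(g)\bar\beta_p(a_\beta(h))
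  \bar w_\beta(p,q)a_\beta(gh)^*\bigr)=\psi(w_\beta(g,h)).
\end{align*}
\qed

\section{Preparation on crossed products}\label{sec:cross}

No groupoid occurs in this section. From now on $\lambda,\mu,\kappa$ denote elements
of groups, and $\tau$ is the normalized trace.

A \emph{datum} $D=(\Lambda,\rho,\zeta)$ consists of a countably infinite amenable
group $\Lambda$, an orthogonal representation $\rho$ on a separable real Hilbert
space $H_\rho$ whose coefficients vanish at infinity, and a unit vector
$\zeta\in H_\rho$. Data $D,D'$ are \emph{related} if there are an isomorphism
$\delta:\Lambda'\to\Lambda$ and a nonzero intertwiner from $\rho'$ to
$\rho\circ\delta$.

Let $I$ be a countable set with a base point $o$, and put
$K=\ell^2_{\mathbb{R}}(\Lambda)\oplus\ell^2_{\mathbb{R}}(\Lambda)\oplus H_\rho$. Let
$A\cong R$ be the tracial Clifford algebra of $\ell^2_{\mathbb{R}}(I)\otimes K$. It
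is generated by self-adjoint elements $\phi(\xi)$, linear in $\xi$, with
$\phi(\xi)\phi(\xi')+\phi(\xi')\phi(\xi)=2\langle\xi,\xi'\rangle$, and $L^2(A)$ is
the antisymmetric Fock space. The group $\Lambda$ acts on $K$ by two regular
representations and $\rho$. The induced action $\hat\rho$ on $A$ is mixing. Put
\[
 P=P_D(I)=A\rtimes\Lambda,
\]
with implementing unitaries $v_\mu$. Let $a,b,h\in A$ be the self-adjoint unitaries
$\phi(\delta_o\otimes\xi)$ for $\xi=(\delta_e,0,0)$, $(0,\delta_e,0)$,
$(0,0,\zeta)$. Write $a_\mu=v_\mu av_\mu^*$, and similarly $b_\mu,h_\mu$. The
$a_\mu$ and $b_\kappa$ are orthonormal and anticommute pairwise.

Let $B$ be a finite factor. Put $M=B\otimes P$ and $N=B\otimes L(\Lambda)$, and let
$E:M\to N$ and $F:M\to B$ be the trace preserving expectations. For $u\in N$ and
$S\subset\Lambda$, put $\hat u(\mu)=F(uv_\mu^*)$ and
$u|_S=\sum_{\mu\in S}\hat u(\mu)v_\mu$. If $\|u\|\le1$, then
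$\sum_\mu\hat u(\mu)\hat u(\mu)^*=F(uu^*)\le1$ and
$\sum_\mu\hat u(\mu)^*\hat u(\mu)\le1$. Consequently
\begin{equation}\label{eq:row}
 \Bigl(\sum_\mu\|[\hat u(\mu),y]\|_2^2\Bigr)^{1/2}\le2\|y\|_2,\qquad y\in M.
\end{equation}

Part (2) of the next lemma is a quantitative form of Popa's mixing argument
\cite[\S3]{Po2}.

\begin{lem}\label{lem:basic}
$(1)$ For $y\in M$, $\|y-Fy\|_2\le3\|y-Ey\|_2+\|[y,a]\|_2$.

$(2)$ Let $y\in M$ be a contraction, $\xi=y-Ey$ and $\eta>0$. There is a finite set
$S\subset\Lambda$ such that, for all contractions $u\in N$,
\[
 |\tau(u^*\xi^*u\xi)|\le\eta+4\|u|_S\|_2 .
\]

$(3)$ $L(\Lambda)'\cap P\subset L(\Lambda)$, and $P\cong R$.
\end{lem}
\pf (1) For $u\in N$ we have $[u,a]=\sum_\mu\hat u(\mu)(a_\mu-a)v_\mu$. Hence
$\|[u,a]\|_2=\sqrt2\|u-Fu\|_2$. Apply this to $u=Ey$.

(2) By Kaplansky's theorem, choose a contraction $y_0$ in the algebraic span of
$B$, $A$ and the $v_\mu$ under products, with $\|y-y_0\|_2\le\eta/4$. Replacing
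$\xi$ by $\xi_0=y_0-Ey_0$ changes the left side by at most $\eta/2$. We have
$\|\xi_0\|\le2$, and $\xi_0=\sum_iq_id_iv_{\kappa_i}$ is a finite sum with
$q_i\in B$, $d_i\in A$, $\tau(d_i)=0$. For $u\in N$,
\[
 E(\xi_0^*u\xi_0)=\sum_{i,j}\sum_\mu\tau(d_i^*\hat\rho_\mu(d_j))\,
 q_i^*\hat u(\mu)q_j\,v_{\kappa_i^{-1}\mu\kappa_j}.
\]
By mixing there is a finite $S$ for which the terms with $\mu\notin S$ have total
2-norm at most $\eta/2$, uniformly for $\|u\|_2\le1$. The remaining terms add up to
$E(\xi_0^*\,u|_S\,\xi_0)$, which has 2-norm at most $4\|u|_S\|_2$.

(3) Take $B=\mathbb{C}$. If $y$ commutes with $L(\Lambda)$, apply (2) with $u=v_\mu$,
$\mu\notin S$, to get $y=Ey$. By (1), $P$ is a factor. It is injective because
$\Lambda$ is amenable. \qed

We now compare two decompositions
\[
 M=B\otimes P_D(I)=B'\otimes P_{D'}(I')
\]
of the same factor. Objects attached to the second one carry a prime. For
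$\lambda\in\Lambda'$ put $u_\lambda=E(v'_\lambda)$, so that
$\hat u_\lambda(\mu)=F(v'_\lambda v_\mu^*)$. Consider the following conditions.
\begin{align*}
 \mathrm{(R1)}\quad&\|a-a'\|_2,\ \|b-b'\|_2,\ \|h-h'\|_2\le\eps.\\
 \mathrm{(R2)}\quad&\|v'_\lambda-u_\lambda\|_2\le\eps
   \mbox{ for all }\lambda\in\Lambda'.\\
 \mathrm{(R3)}\quad&\textstyle\sum_\mu\|\hat u_\lambda(\mu)-E'(\hat u_\lambda(\mu))\|_2^2
   \le\eps^2\mbox{ for infinitely many }\lambda\in\Lambda'.
\end{align*}

\begin{thm}\label{thm:local}
There is an absolute constant $\eps_0>0$ with the following property. Suppose that
$\mathrm{(R1)}$--$\mathrm{(R3)}$ hold with $\eps=\eps_0$, and also hold when the two
decompositions are exchanged. Then $D$ and $D'$ are related.
\end{thm}
\pf Assume the conditions for a small $\eps$. All implied constants below are
absolute. When $\lambda$ is understood, write $u=u_\lambda$, $k_\mu=\hat u(\mu)$ and
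$p_\mu=k_\mu k_\mu^*$.

\medskip\noindent
\emph{Step 1. For every $\lambda$,}
\begin{equation}\label{eq:diag}
 \Bigl\|a'_\lambda-\sum_\mu p_\mu a_\mu\Bigr\|_2\le9\eps,\qquad
 \sum_\mu\tau(p_\mu-p_\mu^2)\le18\eps .
\end{equation}
Put $y=uau^*$. Then $\|y-a'_\lambda\|_2\le3\eps$. Since $a'_\lambda$ anticommutes
with $b'$, we get $\|yb+by\|_2\le8\eps$. Expand $y=\sum_\kappa y_\kappa v_\kappa$,
where $y_\kappa=\sum_\mu k_\mu k_{\kappa^{-1}\mu}^*a_\mu$. Each $y_\kappa$
anticommutes with $b$, so
\[
 yb+by=\sum_\kappa y_\kappa(b_\kappa-b)v_\kappa .
\]
As $(b_\kappa-b)^2=2$ for $\kappa\ne e$, this has norm $\sqrt2\|y-y_e\|_2$. Thus
$\|y-y_e\|_2\le6\eps$, which gives the first inequality. It implies
$\sum_\mu\tau(p_\mu^2)\ge(1-9\eps)^2$. The second follows because
$\sum_\mu\tau(p_\mu)\le1$.

\medskip\noindent
\emph{Step 2. For each finite $S\subset\Lambda$ there is $\lambda$ with
$\|u_\lambda|_S\|_2\le6\eps^{1/2}$.}

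Let $\lambda$ be as in (R3), and put $l_\mu=F'(k_\mu)$. We have
$[k_\mu,a']=[k_\mu,a'-a]$. So Lemma \ref{lem:basic}(1) for the second decomposition,
together with \eqref{eq:row}, gives $(\sum_\mu\|k_\mu-l_\mu\|_2^2)^{1/2}\le5\eps$.
Both $k_\mu$ and $l_\mu$ are contractions, and $\|l_\mu\|_2\le\|k_\mu\|_2$. Hence
\[
 \sum_\mu\|k_\mu^*k_\mu k_\mu^*-l_\mu^*l_\mu l_\mu^*\|_1
 \le3\sum_\mu\|k_\mu-l_\mu\|_2\|k_\mu\|_2\le15\eps .
\]
Now $\tau(p_\mu^2)=\tau(k_\mu^*k_\mu k_\mu^*\,v'_\lambda v_\mu^*)$, and
$l_\mu^*l_\mu l_\mu^*$ is a contraction in $B'$. With \eqref{eq:diag} we obtain
\[
 \|u_\lambda|_S\|_2^2=\sum_{\mu\in S}\tau(p_\mu)
 \le33\eps+\sum_{\mu\in S}\|F'(v'_\lambda v_\mu^*)\|_2 .
\]
For fixed $\mu$, Bessel's inequality gives
$\sum_\lambda\|F'(v'_\lambda v_\mu^*)\|_2^2\le1$. So the last sum tends to $0$ as
$\lambda\to\infty$, and the claim follows.

\medskip\noindent
\emph{Step 3. Every unitary $y\in B'$ satisfies $\|y-Fy\|_2=O(\eps^{1/4})$.}

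Put $\xi=y-Ey$, so that $\|\xi\|\le2$ and $\|\xi\|_2\le1$. Take $S$ from Lemma
\ref{lem:basic}(2) with $\eta=\eps$, and then $\lambda$ from Step 2. Since $y$
commutes with $v'_\lambda$, we have $\|[u,y]\|_2\le2\eps$. Applying $1-E$ gives
$\|u\xi-\xi u\|_2\le2\eps$. Also $\|u\xi\|_2\ge\|\xi\|_2-2\eps$. Therefore
\[
 \|\xi\|_2^2\le\|u\xi\|_2^2+4\eps\le|\tau(u^*\xi^*u\xi)|+6\eps
 \le7\eps+24\eps^{1/2}.
\]
As $y$ commutes with $a'$, we have $\|[y,a]\|_2\le2\eps$. Now use Lemma
\ref{lem:basic}(1).

\medskip\noindent
\emph{Step 4. There is a map $\delta:\Lambda'\to\Lambda$ such that, for all
$\lambda$ and all contractions $y\in P_D(I)$,}
\begin{equation}\label{eq:delta}
 \|v'_\lambda yv_\lambda'^*-v_{\delta(\lambda)}yv_{\delta(\lambda)}^*\|_2
 =O(\eps^{1/8}).
\end{equation}
By Step 3 with the decompositions exchanged, every unitary of $B$ is within
$O(\eps^{1/4})$ of $B'$. It therefore commutes with $a'_\lambda$, and by
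\eqref{eq:diag} with $\sum_\mu p_\mu a_\mu$, up to $O(\eps^{1/4})$. Averaging over
the unitary group of the factor $B$ gives
\[
 \Bigl\|a'_\lambda-\sum_\mu\tau(p_\mu)a_\mu\Bigr\|_2=O(\eps^{1/4}).
\]
Thus $\sum_\mu\tau(p_\mu)^2\ge1-O(\eps^{1/4})$, while $\sum_\mu\tau(p_\mu)\le1$. So
some $\mu=\delta(\lambda)$ satisfies $1-\tau(p_\mu)=O(\eps^{1/4})$. For this $\mu$,
\[
 \|v'_\lambda-k_\mu v_\mu\|_2^2=1-\tau(p_\mu),\qquad
 \|1-p_\mu\|_2^2\le1-\tau(p_\mu).
\]
Since $(k_\mu v_\mu)y(k_\mu v_\mu)^*=p_\mu v_\mu yv_\mu^*$, we get \eqref{eq:delta}.

\medskip\noindent
\emph{Step 5. Conclusion.}
Write $\approx$ for equality up to $O(\eps^{1/8})$ in 2-norm. By (R1) and
\eqref{eq:delta}, $a'_\lambda\approx a_{\delta(\lambda)}$ and
$h'_\lambda\approx h_{\delta(\lambda)}$. Hence
\[
 a_{\delta(\lambda\kappa)}\approx v'_\lambda a'_\kappa v_\lambda'^*
 \approx v'_\lambda a_{\delta(\kappa)}v_\lambda'^*
 \approx a_{\delta(\lambda)\delta(\kappa)}.
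\]
The $a_\mu$ are orthonormal, so $\delta$ is a homomorphism when $\eps$ is small.
Symmetry gives $\delta':\Lambda\to\Lambda'$ with $a_\mu\approx a'_{\delta'(\mu)}$,
and orthonormality shows that $\delta'$ is the inverse of $\delta$.

Define a contraction $T:H_{\rho'}\to H_\rho$ by
\[
 \langle T\xi',\xi\rangle=
 \tau\bigl(\phi'(\delta_{o'}\otimes(0,0,\xi'))\,\phi(\delta_o\otimes(0,0,\xi))\bigr).
\]
For small $\eps$ and all $\lambda$, we have
$\langle\rho_{\delta(\lambda)}^{-1}T\rho'_\lambda\zeta',\zeta\rangle
=\tau(h'_\lambda h_{\delta(\lambda)})\ge1/2$. Averaging
$\rho_{\delta(\lambda)}^{-1}T\rho'_\lambda$ with an invariant mean on $\Lambda'$
yields a nonzero intertwiner. \qed

\section{Spectral gap on groupoids}\label{sec:gap}

Let $\cQ$ be a discrete measured groupoid over $(X,\nu)$, and fix a probability
measure $m$ in its measure class. For a datum $D$, put $P_D(x)=P_D(\cQ^x)$, with
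base point $x$. Left translation by $q$ maps $\cQ^{s(q)}$ onto $\cQ^{r(q)}$. It
induces an isomorphism $\sigma^D_q:P_D(s(q))\to P_D(r(q))$ fixing every $v_\mu$.
This is a genuine action of $\cQ$.

For a finite set $J\subset\cQ^x$, let $\Pi_J$ be the projection of
$L^2(B\otimes P_D(x))$ onto the closed span of the elements
\[
 y\,\phi(\delta_{i_1}\otimes\xi_1)\cdots\phi(\delta_{i_n}\otimes\xi_n),\qquad
 y\in N,\quad\{i_1,\dots,i_n\}=J,
\]
where the vectors $\delta_{i_k}\otimes\xi_k$ are pairwise orthogonal. By the Fock
space description, the $\Pi_J$ are mutually orthogonal with sum $1$. Their ranges
are $N$-bimodules, and $\Pi_\emptyset=E$.

\begin{lem}\label{lem:free}
The action $\sigma^D$ is free.
\end{lem}
\pf Suppose that $s(q)=r(q)=x$ and $\sigma^D_q=\Ad w$. Then $w\in L(\Lambda)$ by
Lemma \ref{lem:basic}(3), so $waw^*$ lies in the range of $\Pi_{\{x\}}$. But
$\sigma^D_q(a)$ lies in the range of $\Pi_{\{q\}}$. Hence $q=x$. \qed

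We call $\cQ$ nowhere amenable if it is not amenable on any invariant set of
positive measure. The passage from vectors to $\ell^1$ functions in the next proof
is adapted from the group case in \cite[\S3]{BV}.

\begin{lem}\label{lem:gap}
Suppose that $\cQ$ is nowhere amenable. For each $\eta>0$ there is $\eta'>0$,
independent of the objects below, such that the following holds. Let $D$ be a datum
and let $\gamma_q:B(s(q))\to B(r(q))$ be isomorphisms of finite factors. Let
$y(x)=(y_j(x))_j$ be a sequence in $L^2(B(x)\otimes P_D(x))$ with
$\|y(x)\|^2:=\sum_j\|y_j(x)\|_2^2\le1$. If
\[
 \int\|(\gamma_q\otimes\sigma^D_q)(y(s(q)))-y(r(q))\|\,dm(q)\le\eta',
\]
then $\int\|y(x)-Ey(x)\|\,d\nu(x)\le\eta$.
\end{lem}
\pf For $i\in\cQ^x$ put $f^x(i)=\sum_{J\ni i}|J|^{-1}\|\Pi_Jy(x)\|^2$. Then
$\|f^x\|_1=\|y(x)-Ey(x)\|^2$. Since $\gamma_q\otimes\sigma^D_q$ intertwines $\Pi_J$
and $\Pi_{qJ}$, the Cauchy--Schwarz inequality gives
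\[
 \|q\cdot f^{s(q)}-f^{r(q)}\|_1\le
 2\|(\gamma_q\otimes\sigma^D_q)(y(s(q)))-y(r(q))\|.
\]
If the lemma fails for $\eta$, we therefore obtain functions $f_n\ge0$ with
\[
 \|f_n^x\|_1\le1,\quad\int\|f_n^x\|_1\,d\nu\ge\eta^2,\quad
 \int\|q\cdot f_n^{s(q)}-f_n^{r(q)}\|_1\,dm\to0 .
\]
These properties survive on passing to convex combinations of tails. By weak
compactness in $L^2(X)$ and Mazur's lemma, we may assume that $\|f_n^x\|_1$
converges a.e.\ to a function $\omega(x)$, and that the last integrand tends to $0$
a.e. Then $\omega$ is invariant and $\int\omega\,d\nu\ge\eta^2$. On $\{\omega>0\}$
the normalized functions $f_n^x/\|f_n^x\|_1$ satisfy Reiter's condition. This is a
contradiction. \qed

Let $\{M(x)\}$ be any family of factors and let $\beta_q:M(s(q))\to M(r(q))$,
$q\in\cQ$, be any family of isomorphisms. We say that $D$ \emph{divides} $\beta$ if
there are factors $B(x)$, isomorphisms $\gamma_q:B(s(q))\to B(r(q))$,
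identifications $M(x)\cong B(x)\otimes P_D(x)$ and unitaries $w(q)$ such that
\[
 \gamma_q\otimes\sigma^D_q=\Ad w(q)\circ\beta_q .
\]

\begin{thm}\label{thm:count}
Suppose that $\cQ$ is not amenable. If $(D_i)$ is an uncountable family of data
dividing $\beta$, then $D_i$ and $D_j$ are related for some $i\ne j$.
\end{thm}
\pf A countable union of invariant sets on which $\cQ$ is amenable is again such a
set. After removing a maximal one, we may assume that $\cQ$ is nowhere amenable.

Next we reduce to type II$_1$, by a device also used in \cite[\S6]{M}. Let
$R_\infty$ be the injective III$_1$ factor. For any factor $M$, the factor
$M\otimes R_\infty$ is of type III$_1$, so its core is a II$_\infty$ factor. Let
$M^\flat$ be the corner of this core by a projection of canonical trace $1$. For an
isomorphism $\psi$, the canonical extension of $\psi\otimes\id$ preserves the trace.
After an inner perturbation it restricts to an isomorphism $\psi^\flat$ of the
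corners. Modulo inner automorphisms, $\psi\mapsto\psi^\flat$ is a well defined
functor, and it sends inner automorphisms to inner ones. For a II$_1$ factor $P$, we
can take $(B\otimes P)^\flat=B^\flat\otimes P$ and
$(\gamma\otimes\sigma)^\flat=\gamma^\flat\otimes\sigma$. All choices can be made
measurably. Hence each $D_i$ divides $\beta^\flat$, and we may assume that all
$M(x)$ and $B_i(x)$ are of type II$_1$.

Put $\eta=\eps_0/8$, and take $\eta'$ from Lemma \ref{lem:gap}. Each index $i$
provides a section $w_i$ of $L^2(M(r(q)))$ and sections $a,b,h$ of $L^2(M(x))$. The
spaces of integrable sections are separable. So there are $i\ne j$ such that
\[
 \int\|w_i-w_j\|_2\,dm\le\frac{\eta'}4,\qquad
 \int\bigl(\|a-a'\|_2+\|b-b'\|_2+\|h-h'\|_2\bigr)\,d\nu\le\eta .
\]
Here unprimed objects belong to $i$ and primed ones to $j$. Let
$\beta^i_q=\Ad w_i(q)\circ\beta_q$ and $\beta^j_q$ be the two tensor product
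families. Then $\beta^j_q=\Ad W(q)\circ\beta^i_q$, where $W=w_jw_i^*$ and
$\|W-1\|_2=\|w_i-w_j\|_2$.

Fix $\lambda\in\Lambda'$. The section $v'_\lambda$ is $\beta^j$-invariant, so
$\beta^i_q$ moves it by at most $2\|W(q)-1\|_2$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:int1}
 \int\ell_x(\lambda)\,d\nu(x)\le\eta,\qquad
 \ell_x(\lambda):=\|v'_\lambda(x)-u_\lambda(x)\|_2 .
\end{equation}
Since $\beta^i_q$ commutes with $F$ and fixes the $v_\mu$, it moves the sequence
$(\hat u_\lambda(\mu))_\mu$ by at most $2\|W(q)-1\|_2$ as well. Apply \eqref{eq:row}
to the contraction $\beta^i_q(u_\lambda)$ and to $y=W(q)-1$. It shows that
$\beta^j_q$ moves this sequence by at most $4\|W(q)-1\|_2$. Lemma \ref{lem:gap} for
the primed decomposition gives
\begin{equation}\label{eq:int2}
 \int\ell^*_x(\lambda)\,d\nu(x)\le\eta,\qquad
 \ell^*_x(\lambda):=\Bigl(\sum_\mu
 \|\hat u_\lambda(\mu)-E'(\hat u_\lambda(\mu))\|_2^2\Bigr)^{1/2}.
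\end{equation}

The number $\ell_x(\lambda)$ is the distance from $v'_\lambda(x)$ to $N(x)$. Hence
$\ell_x$ is symmetric, subadditive and bounded by $1$. Averaging
$\ell_x(\lambda)\le\ell_x(\lambda\kappa)+\ell_x(\kappa)$ over $\kappa$ in F\o lner
sets $S_n\subset\Lambda'$ gives
\[
 \sup_\lambda\ell_x(\lambda)\le
 2\liminf_n\frac1{|S_n|}\sum_{\kappa\in S_n}\ell_x(\kappa).
\]
By Fatou's lemma, \eqref{eq:int1} and \eqref{eq:int2},
\[
 \int\sup_\lambda\ell_x(\lambda)\,d\nu\le2\eta,\qquad
 \int\liminf_{\lambda\to\infty}\ell^*_x(\lambda)\,d\nu\le\eta .
\]
The same estimates hold with $i$ and $j$ exchanged. Add these four integrands to
$\|a-a'\|_2+\|b-b'\|_2+\|h-h'\|_2$. The sum has integral at most $7\eta$, so it is
less than $\eps_0$ at some $x$. Theorem \ref{thm:local} applies to $M(x)$. \qed

\section{Construction of model actions}\label{sec:model}

\subsection{Actions with the same invariant}

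Let $\alpha$ be as in Theorem \ref{thm:wild}, and let
$\pi:\cG\to\cQ=\cG/\cN_\alpha$ be the quotient map. For a datum $D$, consider the
outer action
\[
 (\alpha_g\otimes\sigma^D_{\pi(g)},\ w_\alpha\otimes1,\ c)
 \quad\mbox{on }\{M(x)\otimes P_D(x)\}.
\]
Choose isomorphisms $\psi_x:M(x)\to M(x)\otimes R$, independent of $D$, and
$j_x:R\otimes P_D(x)\to R$. Transport the action to $\{M(x)\}$ by
$\Psi_x=\psi_x^{-1}(\id\otimes j_x)(\psi_x\otimes\id)$, and call the result
$\alpha^D$.

\begin{lem}\label{lem:model}
$(1)$ $\Inv(\alpha^D)=\Inv(\alpha)$.

$(2)$ If $\rho'\cong\rho\circ\delta$ for an isomorphism
$\delta:\Lambda'\to\Lambda$, then $\alpha^D$ and $\alpha^{D'}$ are strongly cocycle
conjugate.

$(3)$ Among pairwise unrelated data $D$, only countably many $\alpha^D$ lie in any
one outer conjugacy class.
\end{lem}
\pf (1) The core of $M(x)\otimes P_D(x)$ is $\tM(x)\otimes P_D(x)$, and
$\tilde\Psi_x(z\otimes1)=z$ for $z\in C(x)$. So the module is unchanged. Suppose that
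$\tilde\alpha_g\otimes\sigma^D_{\pi(g)}=\Ad u$. A nonzero slice $y\in P_D(x)$ of $u$
satisfies $yy'=\sigma^D_{\pi(g)}(y')y$ for all $y'\in P_D(x)$. By Lemma
\ref{lem:free}, $g\in\cN_\alpha$. Conversely, for $n\in\cN_\alpha$ the extension is
implemented by $\tu_\alpha(n)\otimes1$, which gives the same characteristic cocycle.

(2) The actions $\sigma^D$ and $\sigma^{D'}$ are conjugate. Hence $\alpha^D$ and
$\alpha^{D'}$ are conjugate by automorphisms
$\psi_x^{-1}(\id\otimes\varphi_x)\psi_x$, where the $\varphi_x$ are automorphisms of
$R$. These are approximately inner.

(3) If $\alpha^D$ is outer conjugate to $\beta$, then $D$ divides
$(\beta_{\tilde q})_{q\in\cQ}$. Apply Theorem \ref{thm:count}. \qed

\noindent\textbf{Proof of Theorem \ref{thm:wild}.}
(1) Let $\alpha^\Lambda$ be given by the regular representation of $\Lambda$.
Non-isomorphic groups give unrelated data. By Lemma \ref{lem:model}, the relation
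$\alpha^\Lambda\sim\alpha^{\Lambda'}$ contains isomorphism, and each of its classes
consists of countably many isomorphism classes. Epstein and T\"ornquist
\cite[Theorem 5.1]{ET} proved that an equivalence relation on $\mathrm{TFA}$ with
these two properties is not Borel.

(2) For $t\in c_0$ consider the Riesz product
\[
 m_t=\prod_{n\ge1}\Bigl(1+\tfrac12\tanh(t_n)\cos4^n\vartheta\Bigr)
 \frac{d\vartheta}{2\pi}.
\]
It is symmetric, and its Fourier coefficients vanish at infinity because $t_n\to0$.
Two such products, with coefficients bounded by $1/2$, are equivalent if the
difference of their coefficient sequences is in $\ell^2$, and are mutually singular
otherwise \cite{Pe}. Since $t,t'$ are bounded, the first case occurs exactly when
$t-t'\in\ell^2$.

Let $\rho_t$ be the representation of $\mathbb{Z}$ by multiplication by
$e^{in\vartheta}$ on the real space
$\{f\in L^2(m_t)\mid f(-\vartheta)=\overline{f(\vartheta)}\}$. Let $\alpha^t$ be
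given by the datum $(\mathbb{Z},\rho_t,1)$. If $t-t'\in\ell^2$, then
$\rho_t\cong\rho_{t'}$, and so $\alpha^t\sim\alpha^{t'}$. Otherwise the data are
unrelated, because the automorphisms of $\mathbb{Z}$ are $\pm\id$ and the measures
are symmetric. Lemma \ref{lem:model}(3) gives the first assertion.

The translation action of $\ell^2$ on $c_0$ is turbulent. Indeed, its orbits are
dense and meager, and by convexity every local orbit in an open ball is dense in that
ball. By Hjorth's theorem \cite[Theorem 3.18]{Hj}, a Baire measurable map that sends
each orbit into one isomorphism class of countable structures sends a comeager set
into a single class. A map $f$ as in the statement would thus produce a comeager
$\sim$-class. But each class is a countable union of meager orbits. \qed

This also completes the proof of Theorem \ref{thm:main}.

\subsection{Existence of free actions}

For amenable groupoids the next theorem was proved in \cite[\S6]{M} by means of
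random walks. We instead adapt Jones' construction for groups \cite{J1}. A normalized
3-cocycle is a measurable $\mathbb{T}$-valued function $c$, equal to $1$ when an
argument is a unit, with
\begin{equation}\label{eq:3coc}
 c(h,m,n)c(g,hm,n)c(g,h,m)=c(gh,m,n)c(g,h,mn).
\end{equation}

\begin{thm}\label{thm:exist}
Every normalized 3-cocycle of a discrete measured groupoid $\cG$ is the 3-cocycle of
a free outer action of $\cG$ on $R$.
\end{thm}
\pf Let $Y(x)$ be the abelian group generated by symbols $[k,l]$, $k,l\in\cG^x$,
subject only to $[k,k]=0$. Define $\partial[k,l]=l-k\in\mathbb{Z}[\cG^x]$ and
$Z(x)=\ker\partial$. The groupoid $\cG$ acts on these groups by left translation. The
set
\[
 \cF=\{(\xi,g)\mid\xi\in Y(r(g)),\ \partial\xi=g-r(g)\},\qquad
 (\xi,g)(\xi',h)=(\xi+g\xi',gh),
\]
is a discrete measured groupoid, which is an extension of $\cG$ by $\{Z(x)\}$. It
acts freely on $T(x)=\bigotimes_{\cF^x}R$ by shifts $\varsigma_f$. Since $Z(x)$ is
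abelian, $M(x)=T(x)\rtimes Z(x)$ is isomorphic to $R$. Let $u_z$ be its implementing
unitaries.

Define a character of $Y(r(g))$ by $\chi_g([k,l])=c(g,g^{-1}k,k^{-1}l)$. Taking
$m=(gh)^{-1}k$ and $n=k^{-1}l$ in \eqref{eq:3coc} gives
\[
 \chi_g([k,l])\chi_h(g^{-1}[k,l])=
 \chi_{gh}([k,l])\,c(g,h,(gh)^{-1}l)\,\overline{c(g,h,(gh)^{-1}k)}.
\]
The last two factors depend only on $\partial[k,l]$. Hence
$\chi_g(z)\chi_h(g^{-1}z)=\chi_{gh}(z)$ for $z\in Z(r(g))$. It follows that
\[
 \hat\alpha_f(yu_z)=\chi_g(gz)\varsigma_f(y)u_{gz},\qquad f=(\xi,g),
\]
defines a genuine action of $\cF$. It satisfies $\hat\alpha_{(z,x)}=\Ad u_z$ for
$z\in Z(x)$. With $x=r(g)$, put
\[
 \alpha_g=\hat\alpha_{([x,g],g)},\qquad
 z(g,h)=[x,g]+[g,gh]-[x,gh],\qquad w(g,h)=u_{z(g,h)}.
\]
Then $\alpha_g\alpha_h=\Ad w(g,h)\circ\alpha_{gh}$. Moreover
\[
 gz(h,k)+z(g,hk)=z(g,h)+z(gh,k),
\]
and by normalization
\[
 \chi_g(gz(h,k))=c(g,s(g),h)\,c(g,h,k)\,\overline{c(g,s(g),hk)}=c(g,h,k).
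\]
Thus $(\alpha,w,c)$ is an outer action. Finally, suppose that $\alpha_g=\Ad u$, and
put $f=([x,g],g)$. A nonzero Fourier coefficient of $u$ at $z$ intertwines
$\varsigma_{(z,x)}$ and $\varsigma_f$. Freeness of the shift gives $f=(z,x)$, so $g$
is a unit. \qed

\begin{cor}
Let $M$ be an injective factor not of type I, and let $c$ be a normalized 3-cocycle
of $\cG$. There are outer actions of $\cG$ on $M$ with 3-cocycle $c$, trivial module
and trivial centrally trivial part. They form one strong cocycle conjugacy class if
$\cG$ is amenable, and $2^{\aleph_0}$ outer conjugacy classes otherwise.
\end{cor}
\pf Tensor the action of Theorem \ref{thm:exist} with the identity on $M$, and apply
Theorem \ref{thm:main}. There are at most $2^{\aleph_0}$ measurable families modulo
null sets. \qed

\noindent\textbf{Remark.}
Theorem \ref{thm:main} covers every invariant that occurs. Beyond the last
corollary, we do not discuss which abstract characteristic cocycles occur for
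nonamenable groupoids. For amenable groupoids see \cite[\S6]{M}.

\end{document}
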